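# A Critical Mask Size for Vortex-Antivortex Annihilation in Polariton Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resonant laser with a masked centre creates a lattice of vortex-antivortex pairs in a polariton fluid, and interactions are known to erase pairs where the flow becomes subsonic. Here we determine when the whole mask can be cleared. For the driven-dissipative Gross-Pitaevskii equation, in the limit of narrow linewidth, we prove that there is a sharp critical mask size. Below it, the mask supports a stable state that is vortex-free and subsonic everywhere. Above it, every steady state has density dips that reach the sonic value or go lower. The critical size is the same for all pump amplitudes above the bistability threshold. For every smooth convex mask, the critical inradius lies between 0.415 and 0.888 ballistic propagation lengths.

## I. Introduction

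The phase of a quantum fluid can wind only around points where the density vanishes. Such vortices appear in pairs of opposite charge when coherent waves cross [1], and the fate of the pairs at high density is a direct probe of superfluidity. Microcavity polaritons are well suited to this question, because a resonant laser fixes their energy while leaving their phase free wherever the beam is blocked [2,3].

Hivet et al. [4] used triangular and square masks to create vortex-antivortex (V-AV) lattices. At high power the pairs disappeared near the border of the square and survived in its centre, and simulations correlated the cleared area with a Mach number below one. Complete removal of a lattice was later obtained with four separate beams, numerically by Cancellieri et al. [5] and experimentally by Boulier et al. [6]. More recently, Depaepe et al. [7] computed a phase diagram for two counter-propagating beams. They stress that the local Landau criterion gives no *a priori* threshold for superfluidity where flows collide, and they classify the regimes after simulating them.

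Sonic thresholds are better understood in other geometries. Frisch, Pomeau and Rica [8] related vortex nucleation at an obstacle to the transonic transition of a potential flow. Lin and Wei [9] constructed the corresponding vortex-free states of the conservative equation. Amelio and Carusotto [10] found that the outflow from a resonant pump tends to adjust itself to the sound speed.

In the present work we derive an *a priori* threshold for the masked pump of Ref. [4], and prove that it is both sufficient and necessary. The mechanism is that every polariton lost inside the mask must be replaced through its edge, and a subsonic fluid can carry only a bounded current, however strong the laser.

Section II introduces the model. Section III recalls the linear regime and presents the results for the non-linear one. Section IV concludes, and the proofs are in the Appendices.

## II. Setup

We use the standard lower-polariton equation [2],

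$$i\hbar\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2m}-\delta+g|\Psi|^2-\frac{i\hbar}{2\tau}\Big]\Psi-F_p ,$$

with laser detuning $\delta>0$, repulsion $g>0$ and lifetime $\tau$. The pump $F_p$ is at normal incidence. It is constant outside the mask and zero inside. The radius of the Rayleigh ring and the ballistic propagation length are

$$k=\sqrt{2m\delta}/\hbar,\qquad \ell=\hbar k\tau/m .$$

The mask is $R\Omega$, where $\Omega$ is a bounded, simply connected domain with smooth boundary and inradius one. Thus $R$ is the radius of the largest disc inside the mask. We set

$$\varepsilon=\frac1{kR},\qquad \beta=\frac R\ell,\qquad \gamma=\varepsilon\beta=\frac{\hbar}{2\tau\delta}.$$

Measuring position $y$ in units of $1/k$, time in units of $\hbar/\delta$ and density in units of $\delta/g$ gives

$$i\partial_t\psi=-\Delta\psi+(|\psi|^2-1-i\gamma)\psi-F,\qquad y\in\mathbb R^2. \tag{1}$$

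Here $F=0$ in $D=\Omega/\varepsilon$, and $F=f>0$ outside. We take $\varepsilon\to0$ at fixed $\beta$ and $f$. The mask is then many wavelengths wide and comparable in size to $\ell$.

Without loss, the uniform upper branch is the root $a_f>1$ of $a^3-a=f$, and the lower branch ends at $f=2/(3\sqrt3)\approx0.385$. We assume $f\ge1/3$, which includes every pump strong enough to switch the lit region to the upper branch.

A *steady state* is a bounded, time-independent solution of Eq. (1). Where $\psi\ne0$ we write $\psi=ae^{i\theta}$, $\rho=a^2$ and $u=\nabla\theta$. The steady equations are

$$\begin{aligned}S_1&\equiv-\Delta a/a+|u|^2+a^2-1-(F/a)\cos\theta=0,\\ S_2&\equiv-\operatorname{div}(a^2u)-\gamma a^2+Fa\sin\theta=0 .\end{aligned}\tag{2}$$

The local Mach number of Ref. [4] is $M=\sqrt{2|u|^2/\rho}$.

## III. Results

### A. Linear regime

For $f\to0$, each straight side of the mask emits a plane wave whose amplitude decays on the scale $\ell$. Three such waves at $120^\circ$ give a honeycomb lattice with one V-AV pair per cell of area $8\pi^2/(3\sqrt3k^2)$ [1,4]. At fixed $\beta$, the number of pairs that the interactions must remove therefore grows as $(kR)^2$. The proofs below do not use this known regime.

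### B. Non-linear regime

#### 1. Dependence on the size of the mask

Put $x=\varepsilon y$ and $\theta=\varphi(x)/\varepsilon$. If the quantum pressure is dropped and the laser is assumed to fix the phase at the edge, Eqs. (2) become $\rho=1-|\nabla\varphi|^2$ and

$$-\operatorname{div}\big[(1-|\nabla\varphi|^2)\nabla\varphi\big]=\beta\,(1-|\nabla\varphi|^2)\ \text{ in }\Omega,\qquad \varphi=0\ \text{ on }\partial\Omega. \tag{3}$$

We call a smooth solution *subsonic* if $W=\max|\nabla\varphi|<1/\sqrt3$, or equivalently if $\rho>2/3$. The current $|u|(1-|u|^2)$ is largest at the sonic point, where it equals $2/(3\sqrt3)$.

**Lemma 1.** *There is a number $0<\beta_c(\Omega)<\infty$ such that Eq. (3) with $\beta\ge0$ has a subsonic solution if and only if $\beta<\beta_c$. This solution is unique, and its speed is largest on $\partial\Omega$. The function $W(\beta)$ is non-decreasing and tends to $1/\sqrt3$ as $\beta\uparrow\beta_c$.*

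Equation (3) has so far been obtained only formally. Our main result is that $\beta_c$ is the true threshold of Eq. (1).

**Theorem 1.** *Fix $\Omega$, $f\ge1/3$ and $\beta>0$.*

*(i) Let $\beta<\beta_c$. For all small $\varepsilon$ there is a steady state without zeros such that*

$$\inf_{\mathbb R^2}\rho=1-W^2+o(1)>\tfrac23,\qquad \sup_{\mathbb R^2}M^2=\frac{2W^2}{1-W^2}+o(1)<1 .$$

*On compact subsets of $\Omega$, $u\to\nabla\varphi$ and $\rho\to1-|\nabla\varphi|^2$ uniformly. The state is non-linearly stable: perturbations that are small enough in $H^2(\mathbb R^2)$ decay as $e^{-\gamma t}$.*

*(ii) Let $\beta\ge\beta_c$ and $\eta>0$. For all small $\varepsilon$, every steady state has $\inf\rho<\frac23+\eta$. Moreover, every steady state that is locked to the laser, in the sense that $\operatorname{Re}\psi\ge0$ outside the mask, has either a zero or a point with $M>1-\eta$.*

Part (ii) assumes neither symmetry nor slow variation of the state. Its first statement involves only the density, so it can be tested without interferometry.

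The pump amplitude does not enter $\beta_c$. A stronger laser changes a layer of thickness $\sim1/k$ at the edge, but not the limiting flow inside. In physical units, the mask supports a uniformly subsonic state precisely when

$$R<\beta_c\,\ell,\qquad\text{that is,}\qquad \delta>\frac{mR^2}{2\beta_c^2\tau^2}. \tag{4}$$

The cleared state is quite unlike the partially cleared one of Ref. [4], which has a subsonic rim and a dilute core. Here the fluid slows down to a stagnation point inside the mask, where its density tends to $\delta/g$. The Mach number is largest next to the edge, and it is there that the flow becomes sonic at the threshold.

#### 2. Dependence on the shape of the mask

**Theorem 2.** *Among all masks of inradius one, the disc has the largest threshold, and*

$$0.84<\beta_c(\mathrm{disc})\le\frac{83}{54\sqrt3}<0.888 .$$

*Every convex mask satisfies*

$$\beta_c\ge\sqrt3-\ln(2+\sqrt3)>0.415 .$$

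The last constant is the threshold of Eq. (3) for one-dimensional flow across a strip. Both bounds apply to triangles and squares with rounded corners, however slight the rounding.

#### 3. Comparison with the experiment

The square mask of Ref. [4] has $R=22.5\ \mu$m, with $\delta=0.6$ meV, $k=1.1\ \mu\mathrm m^{-1}$ and $\tau=10$–$15$ ps. The speed $2\delta/\hbar k\approx1.66\ \mu$m/ps gives $\ell\approx17$–$25\ \mu$m. Hence $\varepsilon\approx0.04$ and $\beta\approx0.90$–$1.36$, above the threshold of any shape. This agrees with the survival of the central lattice, and suggests that more power alone would not have made the whole mask subsonic. The comparison is only indicative, since the experiment has finite $\varepsilon$, a Gaussian beam and a non-parabolic dispersion.

## IV. Conclusions

We have replaced the observed correlation between V-AV annihilation and subsonic flow by a sharp criterion, Eq. (4), for filling the whole mask with a stable subsonic fluid. The criterion involves only the shape of the mask and the ratio $R/\ell$.

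The result has three limitations. First, it is asymptotic, and how small $\varepsilon$ must be depends on $\Omega$, $\beta$ and $f$. Second, below threshold we prove existence and stability, but not that a given ramp of the laser reaches the state. Third, above threshold we do not decide whether the unavoidable dips belong to vortices, dark solitons or a smooth supersonic flow, nor whether the long-time state is steady. Extending the analysis to pumps carrying angular momentum is a natural next step.

## Appendix A: The hydrodynamic flow

*Proof of Lemma 1.* We use the continuity method familiar from subsonic gas dynamics [11]. With $\mathsf A(u)=(1-|u|^2)I-2u\otimes u$, Eq. (3) reads

$$\mathsf A(\nabla\varphi):D^2\varphi+\beta(1-|\nabla\varphi|^2)=0 .$$

The eigenvalues of $\mathsf A$ are $1-|u|^2$ and $1-3|u|^2$, so the equation is uniformly elliptic on subsonic functions. It does not contain $\varphi$ itself. Its linearization, and the equations for differences of solutions and for $\partial_i\varphi$, therefore have no zeroth-order term.

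The maximum principle then gives comparison and uniqueness, and shows that $|\nabla\varphi|$ is largest on the boundary. The implicit function theorem shows that the set of admissible $\beta$, which contains $0$, is open.

If $\beta<\beta_1$ are admissible, then $0\le\varphi_\beta\le\varphi_{\beta_1}$. Comparing normal derivatives gives $W(\beta)\le W(\beta_1)$. A bound on $W$ strictly below $1/\sqrt3$ gives global $C^{1,\alpha}$ and then $C^{2,\alpha}$ bounds [12, Chs. 13 and 6]. Continuation from $0$ thus covers $[0,\beta_1]$, and the admissible set is an interval $[0,\beta_c)$.

Integrating Eq. (3) gives $\frac23\beta|\Omega|\le\frac{2}{3\sqrt3}|\partial\Omega|$, so $\beta_c$ is finite. If $W$ stayed away from $1/\sqrt3$, compactness would make $\beta_c$ admissible, contradicting openness. ∎

*Proof of Theorem 2.* **Convex masks.** The function $B(u)=3u-2\operatorname{artanh}u$ has $B'=(1-3u^2)/(1-u^2)$. On $[0,1/\sqrt3]$ it increases from $0$ to $b_1=\sqrt3-\ln(2+\sqrt3)$.

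Given $\beta<b_1$, choose $\beta_+>\beta$ and $R_+>1$ with $\beta_+R_+<b_1$. Define $h$ on $[0,R_+]$ by $h(0)=0$ and $B(h'(t))=\beta_+(R_+-t)$. Then $h$ is increasing and $(1-3h'^2)h''=-\beta_+(1-h'^2)$.

Let $\varphi$ be a subsonic solution with parameter $\beta'\le\beta$, and let $d$ be the distance to $\partial\Omega$. Suppose that $\varphi-h(d)$ has a positive maximum at $x_0$. Let $t(x)$ be the distance to the tangent line at a boundary point nearest to $x_0$. By convexity $t\ge d$, with equality at $x_0$. Thus $\varphi-h(t)$ has a local maximum there, and

$$-\beta'(1-h'^2)=\mathsf A:D^2\varphi\le(1-3h'^2)h''=-\beta_+(1-h'^2).$$

This is impossible. Hence $\varphi\le h(d)$ and $W(\beta')\le h'(0)<1/\sqrt3$. Lemma 1 gives $\beta<\beta_c$.

**Optimality of the disc.** An inscribed unit disc touches $\partial\Omega$. Its solutions are radial by uniqueness and lie below those of $\Omega$ by comparison. At the point of contact this gives $W_{\rm disc}(\beta)\le W_\Omega(\beta)$. Lemma 1 then gives $\beta_c(\Omega)\le\beta_c(\mathrm{disc})$.

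**Bounds for the disc.** With $r=\beta|x|$ and $J(u)=u(1-u^2)$, the inward speed $u\ge0$ obeys $(rJ(u))'=r(1-u^2)$. Define $U(r)\in[0,1/\sqrt3]$ by

$$r=UP(s),\qquad s=U^2,\qquad P=2-s-\tfrac12s^2-2s^3 .$$

Here $dr/dU=2-3s-\frac52s^2-14s^3>0$. The inequality $(rJ(U))'\le r(1-U^2)$ is equivalent to the non-negativity of

$$\frac{dr}{dU}(1-s)(P-1)-(1-3s)P=s^2\Big(2-13s+\tfrac{117}4s^2-\tfrac{37}4s^3+16s^4-28s^5\Big).$$

For $s\le1/3$ the last bracket is at least $2-13s+26s^2>0$. Therefore

$$\big(r[J(u)-J(U)]\big)'\ge r(U^2-u^2).$$

On an interval that starts with $u=U$ and continues with $u<U$, this would force $J(u)>J(U)$, although $J$ is increasing. So $u\ge U$. Since $U$ becomes sonic at $r=83/(54\sqrt3)$, the upper bound follows.

Finally, $u\ge U\ge r/2$ gives $J(W)\le\beta/2-\beta^3/16$. For $\beta\le0.84$ this is below $0.383<2/(3\sqrt3)$, which proves the lower bound. ∎

## Appendix B: The quadratic form

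From now on $z$ is the signed distance to $\partial D$, positive inside. The positive constants $c$ and $C$ do not depend on $\varepsilon$.

Replace $(a,\theta)$ by $(ae^p,\theta+q)$ and write $\xi=(p,q)$. Keeping the prefactor $\rho$ unperturbed, the pair $(\rho S_1,S_2)$ changes by $\mathcal L\xi+\mathcal N(\xi)$, where

$$\begin{aligned}\mathcal L_1&=-\operatorname{div}(\rho\nabla p)+2\rho u\cdot\nabla q+2\rho^2p+Fa(p\cos\theta+q\sin\theta),\\ \mathcal L_2&=-\operatorname{div}(\rho\nabla q+2\rho pu)-2\gamma\rho p+Fa(p\sin\theta+q\cos\theta),\\ \mathcal N_1&=\rho(|\nabla q|^2-|\nabla p|^2)+\rho^2(e^{2p}-1-2p)+F\,O(|\xi|^2),\\ \mathcal N_2&=-\operatorname{div}\big[\rho(e^{2p}-1-2p)u+\rho(e^{2p}-1)\nabla q\big]-\gamma\rho(e^{2p}-1-2p)+F\,O(|\xi|^2).\end{aligned}$$

The $O(|\xi|^2)$ terms are Taylor remainders of smooth functions of $\xi$. With $X=2u\cdot\nabla q$, the form $Q(\xi)=\int(p\mathcal L_1+q\mathcal L_2)$ is

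$$Q=\int\rho|\nabla\xi|^2+2\rho^2p^2+2\rho p(X-\gamma q)+Fa\big[|\xi|^2\cos\theta+2pq\sin\theta\big]. \tag{5}$$

We use the norm $\|\xi\|^2=\int(|\nabla\xi|^2+p^2)+\int_{D^c}q^2$. It satisfies

$$\int q^2\le C\varepsilon^{-2}\|\xi\|^2,\qquad \int e^{-c|z|}q^2\le C\|\xi\|^2. \tag{6}$$

The first inequality is Poincaré's inequality in the variable $x$. For the second, integrate $q(z)^2\le2\int_{-1}^0q^2+2(z+1)\int q_z^2$ along the normals in a tubular neighbourhood of the edge. Beyond that neighbourhood the weight is exponentially small in $1/\varepsilon$, and the first inequality suffices.

**Lemma 2.** *Suppose that $\rho_m\le\rho\le C$ and $|u|\le u_m$, with fixed constants $2u_m^2<\rho_m$. Suppose also that $\cos\theta\ge0.72$ outside $D$, and that $|S_2|\le C(\varepsilon e^{-c|z|}+\varepsilon^3\mathbf 1_D)$. Then $Q(\xi)\ge c\|\xi\|^2$ for small $\varepsilon$.*

*Proof.* The term $\gamma q$ is not small, because by Eq. (6) it can be as large as $\nabla q$. However, the continuity equation gives it a favourable sign. Integrating by parts,

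$$\int\rho(X-\gamma q)^2=\int\rho X^2+\gamma\int\big[2\operatorname{div}(\rho u)+\gamma\rho\big]q^2 .$$

The bracket equals $-\gamma\rho+2Fa\sin\theta-2S_2\le2Fa+2|S_2|$. Equation (6) therefore gives

$$\int\rho(X-\gamma q)^2\le4u_m^2\int\rho|\nabla q|^2+C\varepsilon\|\xi\|^2 .$$

Choose $\kappa$ with $2u_m^2/\rho_m<\kappa<1$, and use

$$2\rho p(X-\gamma q)\ge-2\kappa\rho^2p^2-\frac{\rho(X-\gamma q)^2}{2\kappa\rho_m}.$$

Since $\cos\theta-|\sin\theta|>0.02$ outside $D$, we obtain

$$Q\ge\int\Big[\rho|\nabla p|^2+\Big(1-\frac{2u_m^2}{\kappa\rho_m}\Big)\rho|\nabla q|^2+2(1-\kappa)\rho^2p^2+0.02\,Fa|\xi|^2\Big]-C\varepsilon\|\xi\|^2 .$$

The last term is absorbed for small $\varepsilon$. ∎

## Appendix C: The layer at the edge

Near the edge the leading problem is one-dimensional and lossless:

$$-A''+A\Theta'^2+(A^2-1)A=F\cos\Theta,\qquad (A^2\Theta')'=FA\sin\Theta,\qquad F=f\,\mathbf 1_{z<0}. \tag{7}$$

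The next lemma shows that the lit region can supply every subsonic current.

**Lemma 3.** *Let $f\ge1/3$, $0\le\nu<1/\sqrt3$ and $a_\nu=\sqrt{1-\nu^2}$. Equation (7) has a $C^1$ solution, smooth in $\nu$, with*

$$a_\nu\le A\le a_f,\qquad 0\le\Theta'\le\nu,\qquad \cos\Theta\ge0.73\ \text{ for }z\le0 .$$

*The pair $(A-a_f,\Theta)$ decays exponentially as $z\to-\infty$. For some smooth $\sigma(\nu)$, so does $(A-a_\nu,\ \Theta-\nu z-\sigma(\nu))$ as $z\to+\infty$. The decay is locally uniform in $\nu$, and also holds for the $\nu$-derivatives and the first two $z$-derivatives.*

*Proof.* Put $J=A^2\Theta'$ and $j=\nu a_\nu^2$, so that $j^2<4/27$. We impose $J=j$ on $z\ge0$. The unknowns are $A$, minus a smooth step from $a_f$ to $a_\nu$, in $H^2(\mathbb R)$, and $\Theta$ in $H^2(-\infty,0)$. We continue in $\nu$ within the open class

$$\inf A>\sqrt{2/3},\qquad \sup_{z\le0}|\Theta|<\pi/4 .$$

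*Bounds on the amplitude.* The maximum principle gives $\Theta\ge0$ for $z<0$. Hence $J$ increases from $0$ to $j$. It also gives $A\le a_f$.

Set $g_j(A)=j^2/A^3+A^3-A$. This function is convex and increasing for $A>\sqrt{2/3}$, and vanishes at $a_\nu$. Equation (7) implies

$$-A''+g_j(A)\ge f_1\mathbf 1_{z<0},\qquad f_1=\frac1{3\sqrt2}.$$

Let $G(a)=\int_{a_\nu}^ag_j$ and $m_1=\max_{a\ge a_\nu}(f_1a-G(a))$. The corresponding equality has a decreasing solution $\hat A$, defined by

$$\hat A(0)=m_1/f_1,\qquad \tfrac12\hat A'^2=G(\hat A)+(m_1-f_1\hat A)\mathbf 1_{z<0}.$$

It runs from $g_j^{-1}(f_1)\le a_f$ to $a_\nu$. By comparison $A\ge\hat A\ge a_\nu$, and therefore $\Theta'\le\nu$.

Convexity gives $G(1)\le\frac12(1-\sqrt{2/3})\frac4{27}<0.0136$. Thus, for $z\le0$,

$$A\ge\hat A(0)\ge1-G(1)/f_1>0.94 .$$

*Bound on the phase.* Integrating $JJ'=fA^3\sin\Theta\,\Theta'$ over $z<0$ gives

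$$1-\cos\Theta(0)\le\frac{j^2}{2f(0.94)^3}<0.27 .$$

Solutions in the class therefore stay away from its boundary.

*Decay.* In the variable $Z=\int dz/A^2$ we have $\Theta_{ZZ}=fA^3\sin\Theta\ge c\Theta$. So $\Theta$ and $J$ decay exponentially on the left. There, $A-a_f$ solves a linear equation with potential at least $1$ and source $O(\Theta^2+J^2)$. On the right, $A-a_\nu$ solves a homogeneous equation with potential at least $g_j'(a_\nu)=2-6\nu^2$. This gives locally uniform exponential decay, and hence compactness. Integrating $\Theta'=j/A^2$ defines $\sigma$.

*Continuation.* The quadratic form of the linearized problem is Eq. (5) in one dimension, with $\gamma=0$ and with $q'=-2\Theta'p$ on $z>0$. With $M_0=\sqrt2\,\nu/a_\nu<1$,

$$4A^2\Theta'|pq'|\le M_0\,(A^2q'^2+2A^4p^2).$$

Together with $\cos\Theta\ge0.73$, this makes the form coercive on $H^1(\mathbb R)\times H^1(-\infty,0)$. The linearization is therefore invertible.

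At $\nu=0$ a solution is $\Theta=0$, with $A$ given by the construction of $\hat A$ with $f$ in place of $f_1$. The implicit function theorem and compactness extend it to a smooth branch on $[0,1/\sqrt3)$. Coercivity survives the insertion of a weight $e^{c|z|}$ with small $c$. Applying the implicit function theorem in the weighted spaces gives the decay of the $\nu$-derivatives. ∎

## Appendix D: Proof of Theorem 1(i)

We follow the scheme of Lin and Wei [9]: an approximate solution, an energy estimate, and a contraction. The pump and the loss are handled by Lemmas 2 and 3.

**Approximate solution.** Let $\varphi$ be the subsonic solution of Eq. (3). Near the edge, let $\nu$ be the value of $|\nabla\varphi|$ at the nearest boundary point. To account for the phase shift across the layer, solve

$$\operatorname{div}(\mathsf A(\nabla\varphi)\nabla\varphi_1)-2\beta\nabla\varphi\cdot\nabla\varphi_1=0\ \text{ in }\Omega,\qquad \varphi_1=\sigma(\nu)\ \text{ on }\partial\Omega .$$

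Put $\Phi=\varphi+\varepsilon\varphi_1$ and $b=\sqrt{1-|\nabla_x\Phi|^2}$. The bulk pair $(b,\Phi/\varepsilon)$ has

$$S_1=-\varepsilon^2\Delta_xb/b=O(\varepsilon^2),\qquad S_2=-\varepsilon\big[\operatorname{div}_x(b^2\nabla_x\Phi)+\beta b^2\big]=O(\varepsilon^3).$$

Let $(a_h,\theta_h)=(a_f,0)+O(\varepsilon)$ be the exact uniform upper-branch state with loss. Take a smooth $\zeta(z)$ equal to $0$ for $z\le0$ and to $1$ for $z\ge1$. For $|z|\le d_0/\varepsilon$, with $d_0$ small and fixed, set

$$\begin{aligned}a_0&=A(z;\nu)+\zeta\,(b-a_\nu)+(1-\zeta)(a_h-a_f),\\ \theta_0&=\Theta(z;\nu)+\zeta\,(\Phi/\varepsilon-\nu z-\sigma(\nu))+(1-\zeta)\theta_h .\end{aligned}$$

For $z\ge1$ this is the bulk pair plus exponentially decaying tails. For $z\le0$ it is the uniform state plus such tails. Cutting off the tails in $d_0/2\le\varepsilon|z|\le d_0$ defines $(a_0,\theta_0)$ on the whole plane, with bounded first and second derivatives.

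We estimate the residual in three regions.

- For $0\le z\le1$, the ansatz differs from the layer solution by $O(\varepsilon)$, together with two derivatives. Curvature, the variation of $\nu$ and the loss also contribute $O(\varepsilon)$.
- For $z\ge1$, subtract the bulk residual. The remainder is a smooth function of the tails and their derivatives, and vanishes with them. If the background is frozen at its edge values and $\gamma$ is dropped, it vanishes by Eq. (7) up to curvature and tangential terms $O(\varepsilon e^{-cz})$. Freezing changes the coefficients by $O(\varepsilon(1+z))$, so the remainder is $O(\varepsilon(1+z)e^{-cz})$.
- For $z\le0$, the same argument applies with the exact uniform state as background.

After decreasing $c$, we obtain

$$|S_1|\le C(\varepsilon e^{-c|z|}+\varepsilon^2\mathbf 1_D),\qquad |S_2|\le C(\varepsilon e^{-c|z|}+\varepsilon^3\mathbf 1_D). \tag{8}$$

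Using Lemma 3 for $z\le\varepsilon^{-1/2}$ and the bulk solution beyond, we also have

$$a_0^2\ge1-W^2-o(1),\qquad |\nabla\theta_0|\le W+o(1),\qquad \cos\theta_0\ge0.73-o(1)\ \text{ outside }D. \tag{9}$$

Since $2W^2<1-W^2$, Lemma 2 applies.

**Correction.** Let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|$, and define

$$\|\xi\|_{\mathcal Y}=\|\xi\|+\|\Delta\xi\|_{L^2},\qquad \|r\|_{\mathcal Z}=\|r\|_*+\|r\|_{L^2}.$$

The Lax-Milgram lemma solves $\mathcal L\xi=r$ with $\|\xi\|\le C\|r\|_*$. The equations themselves then bound $\Delta\xi$, so $\|\xi\|_{\mathcal Y}\le C\|r\|_{\mathcal Z}$.

The edge has length $O(\varepsilon^{-1})$ and the mask has area $O(\varepsilon^{-2})$. Equations (6) and (8) therefore give

$$\|(a_0^2S_1,S_2)\|_{\mathcal Z}\le C\varepsilon^{1/2}.$$

By Sobolev's inequality, with constants uniform in $\varepsilon$, the $\mathcal Y$-norm controls $p$ in $L^\infty$, $q$ in $L^\infty(D^c)$, and $\nabla\xi$ in $L^4$ and $L^8$. Every term of $\mathcal N_2$ is a divergence, carries a factor $\gamma$, or is supported outside $D$. In particular, the factor $\varepsilon^{-1}$ from Eq. (6) is needed only where $\gamma$ cancels it. Thus, on the unit ball of $\mathcal Y$,

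$$\|\mathcal N(\xi)-\mathcal N(\xi')\|_{\mathcal Z}\le C(\|\xi\|_{\mathcal Y}+\|\xi'\|_{\mathcal Y})\|\xi-\xi'\|_{\mathcal Y}.$$

The contraction principle gives an exact steady state $\psi=a_0e^pe^{i(\theta_0+q)}$ with $\|\xi\|_{\mathcal Y}\le C\varepsilon^{1/2}$. Its equations imply

$$|\Delta\xi|\le C\big(\varepsilon+|p|+F|q|+|\nabla\xi|+|\nabla\xi|^2\big).$$

The right side is $O(\varepsilon^{1/2})$ in $L^4$ on every unit disc. Interior $W^{2,4}$ estimates give $\|\nabla\xi\|_\infty\le C\varepsilon^{1/2}$. So $\psi$ also satisfies Eq. (9), and converges to the bulk flow on compact subsets of $\Omega$. This proves the statements about $\rho$, $u$ and $M$.

**Stability.** We use the standard fact that uniform damping only shifts the spectrum of a Hamiltonian system. A perturbation $h$ obeys

$$\partial_th=-iHh-\gamma h+O(|h|^2),\qquad Hh=-\Delta h+(2|\psi|^2-1)h+\psi^2\bar h .$$

The operator $H$ is self-adjoint for the real $L^2$ product. For $h=\psi(p+iq)$ we have $\bar\psi(H-i\gamma)h=\mathcal L_1+i\mathcal L_2$, with $\mathcal L$ evaluated at $\psi$. Hence $\operatorname{Re}\int\bar hHh=Q(\xi)$.

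Lemma 2 applies to $\psi$, for which $S_2=0$. At fixed $\varepsilon$, $Q$ is therefore equivalent to the squared $H^1$ norm. The group $e^{-iHt}$ conserves $Q$, so it is bounded on $H^1$.

The group commutes with $-iH$, which is an isomorphism $H^1\to H^{-1}$ and $H^2\to L^2$. It is thus bounded on $H^{-1}$, on $L^2$ by interpolation, and finally on $H^2$. Since $H^2$ is an algebra on which $\psi$ acts as a bounded multiplier, Duhamel's formula gives

$$\|h(t)\|_{H^2}\le C_\varepsilon e^{-\gamma t}\|h(0)\|_{H^2}$$

for sufficiently small initial data. ∎

## Appendix E: Proof of Theorem 1(ii)

Suppose that steady states with $\rho\ge\rho_m>2/3$ on the whole plane exist along a sequence $\varepsilon\to0$. We show that $\beta<\beta_c$. The argument uses compensated compactness [13], which has been applied to subsonic gas flows in Ref. [14]. Here it must also exclude oscillations on the scale of the healing length.

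**Uniform bounds.** The inequality $\Delta a\ge a^3-a-f$ and boundedness give $a\le a_f$. Interior estimates then give $|\nabla\psi|\le C$. Thus $\theta$ is globally defined and $|u|\le C$.

**Locking of the phase.** Outside $D$,

$$\Delta\operatorname{Re}\psi=(\rho-1)\operatorname{Re}\psi+\gamma\operatorname{Im}\psi-f .$$

Where $\operatorname{Re}\psi\le0$, the first term on the right is at most $\max_{\rho\ge2/3}(1-\rho)\sqrt\rho<0.273$. So $\Delta\operatorname{Re}\psi<-0.05$ there, for small $\varepsilon$.

Suppose that $\operatorname{Re}\psi(y_0)\le0$ at a point farther than $11\sqrt{a_f}$ from $D$. On the disc of that radius, $\operatorname{Re}\psi+|y-y_0|^2/100$ is positive on the boundary. It therefore has a non-positive interior minimum. Its Laplacian at that point is below $-0.01$, a contradiction.

Hence $\operatorname{Re}\psi>0$ beyond a fixed distance from $D$. That region is connected for small $\varepsilon$, so we may take $|\theta|<\pi/2$ on it. Then $|\theta|\le C$ on $\partial D$. Along a subsequence, $\varphi_\varepsilon(x)=\varepsilon\theta(x/\varepsilon)$ converges uniformly on $\bar\Omega$ to a Lipschitz function $\varphi$ that vanishes on $\partial\Omega$.

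**Absence of oscillations.** In $\Omega$, with derivatives taken in $x$,

$$\varepsilon^2\Delta a=(|u|^2+\rho-1)a,\qquad \operatorname{div}(\rho u)=-\beta\rho .$$

Denote weak-$*$ limits along a further subsequence by $\langle\cdot\rangle$, and put

$$\bar u=\nabla\varphi,\quad \tilde u=u-\bar u,\quad \bar\rho=\langle\rho\rangle,\quad V=\langle(\rho-\bar\rho)^2\rangle,\quad T=\langle\rho|\tilde u|^2\rangle .$$

Multiply the first equation by $a$, and separately by $1/a$. Use $a\Delta a=\frac12\Delta\rho-|\nabla a|^2$ and $\Delta a/a=\Delta\ln a+|\nabla\ln a|^2$. The terms $\varepsilon^2\Delta\rho$ and $\varepsilon^2\Delta\ln a$ tend to zero as distributions, so

$$\langle\rho(|u|^2+\rho-1)\rangle\le0,\qquad \langle|u|^2+\rho-1\rangle\ge0. \tag{10}$$

Testing the second equation with a cutoff function times $\varphi_\varepsilon-\varphi$ gives $\langle\rho u\cdot\tilde u\rangle=0$. Consequently

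$$T=-\bar u\cdot\langle(\rho-\bar\rho)\tilde u\rangle,\qquad \langle\rho|u|^2\rangle=\bar\rho|\bar u|^2-T .$$

The Cauchy-Schwarz inequality and $\langle|\tilde u|^2\rangle\le T/\rho_m$ yield

$$T\le|\bar u|^2V/\rho_m. \tag{11}$$

The inequalities (10) now imply

$$-\bar\rho\,T/\rho_m\le\bar\rho\,(|\bar u|^2+\bar\rho-1)\le T-V. \tag{12}$$

The first inequality in (10) also gives $\rho_m|\bar u|^2\le\bar\rho(1-\bar\rho)\le2/9$. Thus $|\bar u|^2<\rho_m$, and Eq. (11) shows that $T\le V$. Equation (12) then gives $|\bar u|^2\le1-\bar\rho$. Combining Eqs. (11) and (12),

$$V\le\Big(1+\frac{\bar\rho}{\rho_m}\Big)T\le\frac{(\rho_m+\bar\rho)(1-\bar\rho)}{\rho_m^2}\,V\le\frac{2(1-\rho_m)}{\rho_m}\,V .$$

The last step uses $\bar\rho\ge\rho_m$. The final factor is below one exactly when $\rho_m>2/3$. Hence $V=T=0$, so $\rho$ and $u$ converge strongly, and Eq. (12) gives $\bar\rho=1-|\nabla\varphi|^2$.

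It follows that $\varphi$ is a weak solution of Eq. (3) with $|\nabla\varphi|^2\le1-\rho_m<1/3$. On this range of gradients the equation is uniformly elliptic. Bounded weak solutions of such divergence-form Dirichlet problems are $C^{1,\alpha}$ up to a smooth boundary [15], and Schauder theory then makes $\varphi$ smooth. Lemma 1 gives $\beta<\beta_c$, which proves the density statement.

**The Mach number.** Suppose that a steady state has no zeros, that $\operatorname{Re}\psi\ge0$ outside $D$, and that $M\le1-\eta$ everywhere, with $0<\eta<1$. Then

$$\Delta a\le(\lambda a^2-1)a,\qquad \lambda=1+\tfrac12(1-\eta)^2<\tfrac32 .$$

Let $e$ be the first Dirichlet eigenfunction of an arbitrary disc, with maximum $1$ at the centre and eigenvalue $\mu<1$. For $\lambda t^2<1-\mu$, the function $te$ is a strict subsolution. As $t$ increases from zero in this range, the strong maximum principle prevents $te$ from touching $a$.

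Letting the radius of the disc tend to infinity gives $\rho\ge1/\lambda>2/3$ everywhere. For $\beta\ge\beta_c$ and small $\varepsilon$, this contradicts the density statement. ∎
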